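\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\C{\mathbf{C}}
\def\re{\operatorname{Re}}
\def\Sep{\operatorname{Sep}}
\title{The Bank--Laine theorems for linear differential equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the theorems of Bank, Laine, Rossi and Shen on the zeros of
solutions of $w''+Aw=0$ hold, with the same sharp constants, for linear
differential equations of every order with arbitrary entire coefficients.
The main step is to prove that the product and the Wronskian of $n$ linearly
independent entire functions control the growth of their logarithmic derivatives.

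AMS 2020 Subj. Class: 34M10, 34M03, 30D35, 31A05.
\end{abstract}

\section{Introduction and results}
A basic question of complex oscillation theory is how few zeros a fundamental
system of the equation
\begin{equation}\label{DE}
w^{(n)}+A_{n-2}w^{(n-2)}+\dots+A_1w'+A_0w=0,\quad n\geq 2,
\end{equation}
with entire coefficients can have. The absence of a term $A_{n-1}w^{(n-1)}$ is
only a normalization: such a term is removed by multiplying all solutions by a
zero-free entire function.

We write $\rho(f)$ for the order of a meromorphic function $f$ and $\lambda(f)$
for the exponent of convergence of its zeros. Put $M_A(r)=\max_jM(r,A_j)$ and
$$\rho=\max_j\rho(A_j)=\limsup_{r\to\infty}\frac{\log\log M_A(r)}{\log r},\quad
\mu=\liminf_{r\to\infty}\frac{\log\log M_A(r)}{\log r}.$$
For a fundamental system $w_1,\dots,w_n$ of \eqref{DE} let
$$E=w_1\cdots w_n,\quad \lambda=\lambda(E)=\max_j\lambda(w_j).$$
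The theory of the second order equation rests on the following result.

\begin{theoremA}
Let $n=2$ and let $A_0$ be transcendental. If $\lambda<\rho$, then $\rho$ is a
positive integer or $\infty$. If $\rho\leq\frac12$, then $\lambda=\infty$.
If $\frac12<\rho<1$, then $1/\rho+1/\lambda\leq 2$.
\end{theoremA}

The first statement and the case $\rho<\frac12$ are due to Bank and Laine
\cite{BL0,BL}, the case $\rho=\frac12$ to Rossi \cite{Ros} and Shen \cite{Shen},
and the last inequality to Rossi. Huang \cite{Huang} replaced $\rho$ by $\mu$ in
the last two statements. It was conjectured for a long time that $\lambda=\infty$
for every non-integer~$\rho$. Bergweiler and Eremenko \cite{BE1,BE2} disproved
this and showed that the estimates of Theorem~A cannot be improved.

Much less is known for $n\geq 3$. Most results on this case, such as those of
Bank, Frank and Laine \cite{BFL}, Bank and Langley \cite{BLa}, Miles and Rossi
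\cite{MR} and Gao \cite{Gao}, require that one coefficient dominates the others.
Without a hypothesis of this kind, Langley \cite{L91} proved that $\lambda=\infty$
if $n=3$, $\rho<\frac16$ and the coefficients are not both polynomials. He later
treated all $n$ for coefficients of sufficiently small growth \cite{L02}.

We prove that Theorem~A holds in full for every equation \eqref{DE}.

\begin{theorem}\label{thm1}
Let $n\geq 2$ and let $A_0,\dots,A_{n-2}$ be entire functions, not all
polynomials. Then the following holds for every fundamental system of \eqref{DE}.
\begin{itemize}
\item[$(i)$] If $\lambda<\rho$, then $\rho$ is a positive integer or $\infty$,
and $\mu=\rho$.
\item[$(ii)$] If $\mu\leq\frac12$, then $\lambda=\infty$. If $\frac12<\mu<1$, then
\begin{equation}\label{rossi}
\frac1\mu+\frac1\lambda\leq 2.
\end{equation}
\end{itemize}
\end{theorem}

Since $\mu\leq\rho$, part $(ii)$ also holds with $\rho$ in place of $\mu$.
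The examples of \cite{BE1,BE2} show that the theorem is sharp for each~$n$;
see Remark~\ref{rem1}. In particular, the smallest possible value of $\lambda$ for
coefficients of order $\rho\in(\frac12,1)$ is $\rho/(2\rho-1)$, whatever the
order of the equation. The theorem fails if only $n-1$ solutions are considered;
see Remark~\ref{rem2}.

The proofs of Theorem~A use the Bank--Laine identity
\begin{equation}\label{BLid}
4A_0=\left(\frac{E'}{E}\right)^2-2\frac{E''}{E}-\frac{1}{E^2},
\end{equation}
valid when $n=2$ and the Wronskian is $1$. It shows that $E$ determines the
equation, and that $E$ is small where the coefficient is large. For $n\geq 3$
there are $n-1$ coefficients but still only one function $E$. Moreover, $E$ and
the coefficients can be large on the same set; see Remark~\ref{rem3}.
Our substitute for \eqref{BLid} is the following inequality, in which nothing is
assumed about growth or zeros. We use the standard notation of Nevanlinna
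theory~\cite{GO,Laine}.

\begin{theorem}\label{thm2}
Let $w_1,\dots,w_n$ be linearly independent entire functions with product $E$ and
Wronskian $W$. Then
$$T\left(r,\frac{w_j'}{w_j}\right)\leq C\left(T(2r,E)+T(2r,W)+\log r\right),
\quad 1\leq j\leq n,$$
for all large $r$, with a constant $C$ depending only on $n$.
\end{theorem}

\begin{corollary}
The product $E$ of any fundamental system of \eqref{DE} satisfies
$\rho(E)=\max\{\rho,\lambda\}$.
\end{corollary}

The idea of the proofs is to consider, together with $E$, one entire function
$E_P$ for each partition $P$ of $\{1,\dots,n\}$, namely the product of the
Wronskians of the blocks. Roughly speaking, the logarithmic derivatives
$w_j'/w_j$ form clusters at each point, and $E_P/W$ is small where $P$ is the
partition into clusters. The difficulty is that this partition varies with the
point. For Theorem~\ref{thm2} we pass to subharmonic limits and prove a Liouville
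theorem for the resulting system. For \eqref{rossi} we use the hyperbolic metric
to find one partition which works on a sufficiently large set.

The use of subharmonic limits follows Eremenko and Sodin \cite{ES}; for a recent
application to Wronskians see Eremenko and Zhang \cite{EZ}. The rescaling
arguments are modeled on those of Zalcman \cite{Zal} and Brody \cite{Bro}. The
final comparison of two disjoint tracts is the argument of Rossi \cite{Ros}.

\section{Preliminaries}
We denote by $C$ positive constants depending only on~$n$, and by $D(z,t)$ and
$\overline D(z,t)$ the open and the closed disc of radius $t$ around $z$.

\subsection{Wronskians}
Let $I=\{1,\dots,n\}$. For a partition $P$ of a subset of $I$, let $\Sep(P)$ be
the set of unordered pairs $ij$ whose elements lie in different blocks.
If $P$ is a partition of $I$ with at least two blocks, then the graph on $I$ with
the edge set $\Sep(P)$ is connected.

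Let $w_1,\dots,w_n$ be linearly independent entire functions and $y_j=w_j'/w_j$.
For $X\subset I$ let $W_X$ be the Wronskian of the $w_j$ with $j\in X$, taken in
increasing order, with $W_\emptyset=1$. We abbreviate $X\cup\{i\}$ by $Xi$, and put
$$\omega_X=\frac{W_X}{\prod_{j\in X}w_j},\qquad
E_P=\prod_{X\in P}W_X=E\prod_{X\in P}\omega_X$$
for a partition $P$ of $I$. The functions $E$ and $W=W_I$ are among the $E_P$.
Each $\omega_X$ is a polynomial in the $y_j$ and their derivatives, and
$\omega_{\{i,j\}}=\pm(y_j-y_i)$.

For distinct $l_1,\dots,l_m\notin X$ we have the classical identity
\begin{equation}\label{syl}
W(W_{Xl_1},\dots,W_{Xl_m})=\pm W_X^{m-1}W_{Xl_1\dots l_m}.
\end{equation}
Indeed, let $\Lambda$ be the monic differential operator of order $|X|$ which
annihilates the $w_j$ with $j\in X$. Then
$W_{Xl_1\dots l_m}=\pm W_XW(\Lambda w_{l_1},\dots,\Lambda w_{l_m})$, and
\eqref{syl} follows from $W(\varphi f_1,\dots,\varphi f_m)=\varphi^mW(f_1,\dots,f_m)$.
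The case $m=2$ gives
\begin{equation}\label{q}
q^Z_{ij}:=\frac{W_{Zj}'}{W_{Zj}}-\frac{W_{Zi}'}{W_{Zi}}
=\pm\frac{W_ZW_{Zij}}{W_{Zi}W_{Zj}},\quad i,j\notin Z.
\end{equation}
Let $X=\{i_1,\dots,i_a\}$ and $Y=\{j_1,\dots,j_b\}$ be disjoint. Multiply
\eqref{q} over all $i=i_k$ and $j=j_l$, with
$Z=\{i_1,\dots,i_{k-1},j_1,\dots,j_{l-1}\}$. The product telescopes to
$\pm W_{X\cup Y}/(W_XW_Y)$. Applying this repeatedly, we find for each partition
$P$ of $I$ that
\begin{equation}\label{prod}
\frac{W}{E_P}=\pm\prod_{ij\in\Sep(P)}q^{Z}_{ij}
\quad\text{and}\quad
\frac{E_P}{E}=\pm\prod_{ij\notin\Sep(P)}q^{Z}_{ij},
\end{equation}
where the set $Z$ in each factor depends only on $P$ and the pair $ij$.

\subsection{Subharmonic functions}
We put $B(r,v)=\max_{|z|\leq r}v(z)$. A sequence of subharmonic functions which is
locally bounded above has a subsequence which either tends to $-\infty$ locally
uniformly or converges in $L^1_{\rm loc}$ to a subharmonic function $v$. In the
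latter case the upper limit of the maxima over a compact set is at most the
maximum of $v$ over this set (Hartogs' lemma); see \cite[Theorem 4.1.9]{Hor}.

We need the following form of Tsuji's inequality \cite[Theorem III.67]{Tsuji}.
Let $v\geq0$ be continuous and subharmonic in $\C$. If $v$ has a zero on the circle
$|z|=t$, let $\theta(t)$ be the angular measure of the part of this circle where
$v>0$. Otherwise put $\theta(t)=\infty$. Then
\begin{equation}\label{tsuji}
B(r,v)\leq C\exp\left(-\pi\int_{2r}^{R/2}\frac{dt}{t\theta(t)}\right)B(R,v),
\quad 0\leq r<R/4.
\end{equation}
The next lemma is a standard consequence.

\begin{lemma}\label{dca}
Let $v_1,\dots,v_m$, where $m\geq2$, be non-constant, non-negative, continuous
subharmonic functions in $\C$ such that the sets $\{v_k>0\}$ are disjoint. Then
$$\limsup_{r\to\infty}\sum_{k=1}^m\frac{\log r}{\log B(r,v_k)}\leq2.$$
\end{lemma}
\begin{proof}
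For $t\geq t_0$ the circle $|z|=t$ meets all sets $\{v_k>0\}$, so that
$\sum\theta_k(t)\leq2\pi$. Put $\ell=\log(r/(4t_0))$ and
$J_k=\int_{2t_0}^{r/2}dt/(t\theta_k(t))\geq\ell/(2\pi)$. By \eqref{tsuji} we have
$\log B(r,v_k)\geq\pi J_k-O(1)$. The Cauchy--Schwarz inequality gives
$\ell^2\leq J_k\int_{2t_0}^{r/2}\theta_k(t)\,dt/t$, and hence
$\sum\ell/(\pi J_k)\leq2$.
\end{proof}

A non-negative superharmonic function in a domain is called a \emph{potential} if
its greatest harmonic minorant is $0$. Finite sums of potentials are potentials.
A subharmonic function $v$ with a superharmonic majorant has a least harmonic
majorant $H$, and $H-v$ is a potential; see \cite[Chapters 3 and 4]{AG}.

\begin{lemma}\label{minorant}
Let $v_1,\dots,v_m$ be continuous subharmonic functions in a domain $G$ with least
harmonic majorants $H_1,\dots,H_m$. Suppose that the $H_l$ have a common positive
harmonic minorant $H$. Then the $v_l$ have a common continuous subharmonic
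minorant which is positive at some point of $G$.
\end{lemma}
\begin{proof}
The function $v=H-\sum(H_l-v_l)$ is subharmonic and satisfies $v\leq v_l$ for
all~$l$. If $v\leq0$, then the potential $\sum(H_l-v_l)$ has the positive harmonic
minorant~$H$, which is impossible.
\end{proof}

\section{A Liouville theorem}
Consider non-negative subharmonic functions $u_{ij}=u_{ji}$ in $\C$, one for each
pair of distinct elements of $I$, and subharmonic functions $e_P$ in $\C$, one for
each partition $P$ of $I$. Put $u_{ii}=0$ and
$$u=\max_{ij}u_{ij},\quad s=\sum_{ij}u_{ij},\quad s_P=\sum_{ij\in\Sep(P)}u_{ij}.$$
We say that these functions form a \emph{system} if, almost everywhere,
\begin{align}
&u_{ik}\leq\max\{u_{ij},u_{jk}\},\label{S1}\\
&0\leq e_P+s_P\leq s,\label{S2}\\
&e_P+s_P=0\quad\text{wherever }u_{ij}>0\text{ for all }ij\in\Sep(P).\label{S3}
\end{align}
These conditions say that the vector of values lies in a certain closed cone.
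So they are preserved under $L^1_{\rm loc}$ limits. They also hold everywhere,
because the functions are locally bounded, and every point is a Lebesgue point of
a locally bounded subharmonic function. Note that $e_P=0$ wherever $u=0$.

\begin{proposition}
In every system the functions $u_{ij}$ are constant.
\end{proposition}

\begin{proof}
\emph{Step 1: $u_{ij}$ is harmonic near each point where it is positive.}
Let $u(z_0)>0$. By \eqref{S1}, the relation $u_{ij}(z_0)=0$ is an equivalence
relation on~$I$. Let $P$ be the corresponding partition. For $ij\in\Sep(P)$ the
open set $\{u_{ij}<u_{ij}(z_0)/2\}$ is thin at $z_0$. Hence the radii $t<1$ for
which it meets the circle $|z-z_0|=t$ form a set of finite logarithmic measure
\cite[Section 5.4]{Ran}. So there is a circle around $z_0$ on which $u_{ij}>0$ for
all $ij\in\Sep(P)$. By \eqref{S3}, the non-negative subharmonic function $e_P+s_P$
vanishes on this circle, and thus inside it. Therefore all its summands are
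harmonic there.

It follows that the $u_{ij}$ are continuous, since at their zeros this is a
consequence of upper semicontinuity. In particular, $\Omega=\{u>0\}$ is open.

\emph{Step 2: $u$ is harmonic in $\Omega$.}
Let $z_0\in\Omega$. The relation $u_{ij}(z_0)<u(z_0)$ defines a partition $Q$ with
at least two blocks. Let $ij$ and $ik$ be two pairs in $\Sep(Q)$, and suppose that
the harmonic functions $u_{ij}$ and $u_{ik}$ do not coincide near $z_0$. Then they
differ on a dense set, so $u_{jk}=\max\{u_{ij},u_{ik}\}$ near $z_0$ by \eqref{S1}
and continuity. Thus $u_{jk}$ is harmonic near~$z_0$. The harmonic functions
$u_{jk}-u_{ij}$ and $u_{jk}-u_{ik}$ are non-negative and vanish at $z_0$, so both
vanish identically, a contradiction. Since the graph $\Sep(Q)$ is connected, all
$u_{ij}$ with $ij\in\Sep(Q)$ coincide near $z_0$, and they are equal to $u$ there.

By the maximum principle, in a component $G$ of $\Omega$ each pair satisfies either
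$u_{ij}\equiv u$ or $u_{ij}<u$. So $Q$ depends only on $G$, and \eqref{S3} gives
\begin{equation}\label{eQ}
e_Q=-s_Q<0\quad\text{in }G.
\end{equation}

If $\Omega=\emptyset$ or $\Omega=\C$, then $u$ is constant. Then the $u_{ij}$ are
bounded and hence constant. We assume from now on that neither case occurs and seek
a contradiction.

\emph{Step 3: we may assume that}
\begin{equation}\label{norm}
u(0)=0,\quad u\not\equiv0,\quad u(z)\leq\max\{1,|z|^{5/4}\}.
\end{equation}
Take a disc contained in $\Omega$ with a zero of $u$ on its boundary, and move this
zero to the origin. Harnack's inequality in this disc gives $B(t,u)\geq ct$ for
small $t$, with some $c>0$. Let $t_k$ be a point where $B(t,u)/t^{5/4}$ attains its
maximum over $[1/k,1]$. Then $t_k\to0$ and
$$B(Rt_k,u)\leq R^{5/4}B(t_k,u),\quad 1\leq R\leq1/t_k.$$
Every circle around $0$ contains a zero of $u$. Otherwise it would lie in a
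component of $\Omega$, and \eqref{eQ} would contradict $e_Q(0)=0$. So \eqref{tsuji}
yields
$$B(Rt_k,u)\leq CR^{1/2}B(t_k,u),\quad 0<R<1/4.$$
Replace each function $v$ of the system by $v(t_kz)/B(t_k,u)$. In view of
\eqref{S2}, a subsequence converges in $L^1_{\rm loc}$ to a system. The last two
estimates give the first and the third condition in \eqref{norm} for the limit,
and Hartogs' lemma gives the second.

\emph{Step 4: conclusion.}
Since $3\cdot\frac45>2$, Lemma~\ref{dca} shows that there are no three functions as
in that lemma which are all $O(u)$. In particular, $\Omega$ has at most two
components. If it had only one, then $e_Q\leq0$ in $\C$ by \eqref{eQ}, while
$e_Q(0)=0$ and $e_Q\not\equiv0$. So $\Omega$ has exactly two components $G$
and~$G'$.

Every positive harmonic function $H$ in $G$ with $H=O(u)$ is a constant multiple
of~$u$. Otherwise, for a suitable $c>0$, the functions $(H-cu)^+$ and $(cu-H)^+$ in
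$G$ and the function $u$ in $G'$, each extended by $0$, would be three functions as
above.

Let $P$ be the partition defined by the relation ``$u_{ij}\equiv0$ in $G$''. It has
at least two blocks, and $s_P=s$ in $G$. We claim that $e_P+s_P\equiv0$ in $G$.
Suppose not. The function $e_P+s_P$ is continuous in $G$, because Step~1 shows that
it vanishes, and $e_P$ is harmonic, near points where all $u_{ij}$ with
$ij\in\Sep(P)$ are positive; but we only need that it is subharmonic, since
continuity in Lemma~\ref{minorant} serves only to make the minorant continuous.
Thus $e_P+s_P$ and the $u_{ij}$ with $ij\in\Sep(P)$ are non-negative subharmonic
functions in $G$, none of them identically zero, and all at most $n^2u$. Their least
harmonic majorants are therefore positive multiples of $u$. By the proof of
Lemma~\ref{minorant}, these functions are simultaneously positive at some point.
This contradicts \eqref{S3} and proves the claim.

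So $e_P=-s$ in $G$. In the same way, $e_{P'}=-s$ in $G'$ for some partition $P'$
with at least two blocks. Since the graph $\Sep(P')$ is connected, \eqref{S1} gives
$s_{P'}\geq u$. Using \eqref{S2} we obtain
$$e_P+e_{P'}\leq-s+(s-s_{P'})\leq-u\quad\text{in }G.$$
By symmetry $e_P+e_{P'}\leq -u$ in $G'$, and $e_P+e_{P'}=0$ outside $\Omega$. Thus
the non-constant subharmonic function $e_P+e_{P'}$ attains its maximum at~$0$. This
is the desired contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm2}}
Given linearly independent entire functions $w_1,\dots,w_n$, we note that the
functions $Ey_j$ are entire and put
$$U(z,t)=\max_{j}\max_{\overline D(z,t)}\log^+|Ey_j|.$$
We call $r$ \emph{admissible} if $r\geq8$ and $M(1,E_P)\geq1/r$ for all partitions
$P$. All large $r$ are admissible. For admissible $r$ we put
$$L=L(r)=\log^+M(2r,E)+\log^+M(2r,W)+\log r,$$
and we will show that
\begin{equation}\label{goal}
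U(0,3r/2)\leq CL(r).
\end{equation}
This implies the theorem, since $T(r,y_j)\leq U(0,r)+T(r,E)+O(1)$ and
$\log^+M(4r/3,f)\leq5T(2r,f)$ for entire $f$.

There is a point $z_1$ with $|z_1|=1$ and $\log|E(z_1)|\geq-\log r$. Apply the mean
value inequality to the non-negative superharmonic function $L-\log|E|$ in
$D(z_1,15r/8)$, and do the same for $W$. This gives
\begin{equation}\label{L1}
\int_{D(0,7r/4)}\left(\big|\log|E|\big|+\big|\log|W|\big|\right)dx\,dy\leq Cr^2L.
\end{equation}

In the next lemma the functions $w_1,\dots,w_n$, and hence $E$, $U$, $L$ and so on,
may depend on $\nu$. We do not indicate this in the notation.

\begin{lemma}\label{compact}
For each $\nu\in\mathbf N$ let an $n$-tuple of linearly independent entire
functions, an admissible $r_\nu$, a point $z_\nu$ and numbers
$t_\nu\in(0,r_\nu]$ and
$$\tau_\nu\geq\nu(r_\nu/t_\nu)^2L(r_\nu)$$
be given. Suppose that for each $R>0$ we have
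$D(z_\nu,Rt_\nu)\subset D(0,7r_\nu/4)$ for large~$\nu$, and
$U(z_\nu,Rt_\nu)=O(\tau_\nu)$. Then there are $c\geq0$ and a partition $P$ such
that, along a subsequence, $U(z_\nu,Rt_\nu)/\tau_\nu\to c$ for every $R>0$, and
$$\limsup_{\nu\to\infty}\frac1{\tau_\nu}\max_{\overline D(z_\nu,t_\nu)}\log|E_P|\leq-c.$$
\end{lemma}

\begin{proof}
We pass to subsequences without further mention. For a sequence of meromorphic
functions $F=F_\nu$ we write
$$[F](\zeta)=\frac{1}{\tau_\nu}\log|F(z_\nu+t_\nu\zeta)|.$$
We have $\tau_\nu\to\infty$ and
$|\log t_\nu|\leq\log r_\nu+\log(r_\nu/t_\nu)=o(\tau_\nu)$. By \eqref{L1},
$[E]\to0$ and $[W]\to0$ in $L^1_{\rm loc}(\C)$. Also $[E]$ is locally bounded above.

Suppose that $F$ is entire and $[F]$ converges in $L^1_{\rm loc}$. Then
\begin{equation}\label{lld}
[F'/F]^+\to0\quad\text{locally in measure.}
\end{equation}
Indeed, $g(\zeta)=F(z_\nu+t_\nu\zeta)$ has $O(\tau_\nu)$ zeros in each fixed disc.
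So the differentiated Poisson--Jensen formula shows that the area integral of
$|g'/g|$ over a fixed disc is $O(\tau_\nu)$. This gives \eqref{lld}, as
$|\log t_\nu|=o(\tau_\nu)$.

Call a sequence $F$ \emph{moderate} if, for some $N$ independent of $\nu$, the
functions $E^NF$ are entire and $[E^NF]$ is locally bounded above. Call it
\emph{negligible} if, in addition, $[E^NF]\to-\infty$ locally uniformly. By Cauchy's
estimates and the formula $E^{N+1}F'=E(E^NF)'-NE'E^NF$, the moderate sequences form
a ring closed under differentiation. The negligible ones form an ideal which is also
closed under differentiation.

By hypothesis the $y_j$ are moderate, and hence so are the $\omega_X$. Thus we may
assume for each $X$ that either $\omega_X$ is negligible or $[\omega_X]$ converges in
$L^1_{\rm loc}$ to a subharmonic function $f_X$. The first case cannot occur.
Otherwise, since $\omega_\emptyset=1$, there are $X$ and $i\notin X$ such that
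$\omega_{Xi}$ is negligible while $\omega_X$ is not. With $m=n-|X|$ and
$y_X=\sum_{j\in X}y_j$, the identity \eqref{syl} gives
$$\omega_X^{m-1}\frac WE=\pm\det\left(\Big(\frac{d}{dz}+y_X+y_l\Big)^k
\omega_{Xl}\right)_{0\leq k<m,\ l\notin X}.$$
All entries are moderate, and those with $l=i$ are negligible. So the right side is
negligible. But $[\omega_X^{m-1}W/E]\to(m-1)f_X$ in $L^1_{\rm loc}$, a contradiction.

We now put
$$u_{ij}=\big(f_{\{i,j\}}\big)^+=\lim\,[y_j-y_i]^+,\quad
e_P=\sum_{X\in P}f_X=\lim\,[E_P].$$
The triangle inequality gives \eqref{S1}. Next,
$$q^Z_{ij}=y_j-y_i+\frac{\omega_{Zj}'}{\omega_{Zj}}-\frac{\omega_{Zi}'}{\omega_{Zi}}.$$
Applying \eqref{lld} to $E$ and to the functions $E^N\omega_X$, we may assume that
$[q^Z_{ij}]^+\to u_{ij}$ almost everywhere, for all $Z$. The first formula in
\eqref{prod} now shows that $-e_P\leq s_P$ almost everywhere, with equality where
$u_{ij}>0$ for all $ij\in\Sep(P)$. The second one shows that $e_P\leq s-s_P$.
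So we have a system, and by the Proposition the $u_{ij}$ are constant.

Let $c=\max u_{ij}$. Since $ny_j=E'/E+\sum_i(y_j-y_i)$, the locally bounded
subharmonic functions $\max_j[Ey_j]^+$ tend to $c$ in measure, and hence in
$L^1_{\rm loc}$. For the partition $P$ defined by the relation $u_{ij}=0$ we have
$e_P=-s_P\leq-c$. Both assertions now follow from Hartogs' lemma.
\end{proof}

We will use the following observation. If $a\geq t$ and
$U(z',2t)\leq\max\{2U(z',t),\kappa\}$ for all $z'\in\overline D(z,a-t)$, then
\begin{equation}\label{chain}
U(z,a+t)\leq\max\{2U(z,a),\kappa\}.
\end{equation}
This holds because the discs $\overline D(z',2t)$ cover $\overline D(z,a+t)$, while
the discs $\overline D(z',t)$ lie in $\overline D(z,a)$.

\begin{lemma}\label{doubling}
There is an integer $K$, depending only on $n$, such that for admissible $r$ and
$|z|+2Kt\leq7r/4$ we have
$$U(z,2t)\leq\max\left\{2U(z,t),\,K(r/t)^2L\right\}.$$
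\end{lemma}

\begin{proof}
Suppose that for each $\nu$ the statement with $K=\nu$ fails for some $n$-tuple and
some admissible $r$. Call $(z,t)$ \emph{bad} if $|z|+2\nu t\leq7r/4$ and the
inequality fails. For fixed $\nu$, the radii $t$ of bad pairs have a positive lower
bound, since $U(z,2t)\leq U(0,2r)$. So there is a bad pair $(z,t)$ such that no pair
with radius $t/4$ is bad. Put $\tau=U(z,2t)$. Then
$$\tau>\nu(r/t)^2L\quad\text{and}\quad U(z,t)<\tau/2.$$
If $|z'-z|\leq\nu t$, then $|z'|+2\nu t/4\leq7r/4$, and therefore
$U(z',t/2)\leq\max\{2U(z',t/4),16\tau\}$. Repeated use of \eqref{chain} gives
$U(z,Rt)\leq16\cdot2^{4R}\tau$ for $R\leq\nu$. Thus Lemma~\ref{compact} applies. It
shows that $U(z,t)/\tau$ and $U(z,2t)/\tau=1$ have the same limit along a
subsequence. This contradicts $U(z,t)<\tau/2$.
\end{proof}

Next we claim that there is an integer $K'$, depending only on $n$, such that
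\begin{equation}\label{core}
U(0,r/K')\leq(K')^3L\quad\text{for admissible }r\geq K'.
\end{equation}
Otherwise there are, for each $\nu$, an $n$-tuple and an admissible $r\geq\nu$ such
that $t=r/\nu$ and $\tau=U(0,t)$ satisfy $\tau>\nu^3L=\nu(r/t)^2L$. For fixed $k$ and
large~$\nu$, Lemma~\ref{doubling} gives $U(0,2^kt)\leq2^k\tau$. So
Lemma~\ref{compact} applies, with $c=1$. It yields a partition $P$ such that
$\log M(t,E_P)\leq-\tau/2$ for some arbitrarily large $\nu$. But $t\geq1$ and $r$ is
admissible, so $\log M(t,E_P)\geq-L\geq-\tau/\nu^3$. This proves \eqref{core}.

Finally, let $t=r/\max\{K',8K\}$. Lemma~\ref{doubling} applies with this $t$ at all
points of $\overline D(0,3r/2)$. Starting from \eqref{core} and using \eqref{chain}
a number of times which depends only on $n$, we obtain \eqref{goal} for large $r$.
This completes the proof of Theorem~\ref{thm2}.

\section{Proof of Theorem \ref{thm1}}
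The Wronskian of a fundamental system of \eqref{DE} is a non-zero constant, and we
may assume that $W=1$.

\subsection{Proof of the Corollary and of part (i)}
By Theorem~\ref{thm2} the $y_j$ have order at most $\rho(E)$. By Cramer's rule, each
$A_j$ is the product of $E$ and a polynomial in the $y_k$ and their derivatives. The
same is true of each $E_P$. Hence
\begin{equation}\label{orders}
\rho\leq\rho(E)\quad\text{and}\quad\rho(E_P)\leq\rho(E).
\end{equation}
On the other hand, Gronwall's inequality gives
\begin{equation}\label{gron}
T(r,w_j)\leq Cr\left(1+M_A(r)\right)+O(1).
\end{equation}
Since $1/E=\det(w_j^{(k)}/w_j)$, the lemma on the logarithmic derivative
\cite[Chapter~3]{GO} yields
\begin{equation}\label{TE}
T(r,E)\leq N(r,1/E)+O\left(\log^+M_A(2r)+\log r\right).
\end{equation}
As $\lambda\leq\rho(E)$, the Corollary follows from \eqref{orders} and \eqref{TE}.

Suppose now that $\lambda<\rho$. Then $\rho(E)=\rho>\lambda$. So $E=pe^g$, where $p$
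has order~$\lambda$ and $g$ is a polynomial of degree $\rho$ or, if $\rho=\infty$, a
transcendental entire function. In both cases $E$ has lower order $\rho$, and
\eqref{TE} gives $\mu=\rho$. This proves $(i)$.

\subsection{A pointwise estimate}
For the rest of this section we assume that $\mu<1$ and $\lambda<\infty$. To prove
$(ii)$ we have to show that $\mu$ and $\lambda$ are positive and satisfy
\eqref{rossi}.

By $(i)$ we have $\rho\leq\lambda$, and hence $\rho(E)=\lambda$. In what follows,
$X$ denotes a non-empty proper subset of $I$, and $\Sep(X)$ the set of pairs $ij$
with $i\in X$ and $j\notin X$. By \eqref{orders}, the entire function
$$E_X:=W_XW_{I\setminus X}$$
has order at most $\lambda$.

Write $w_j=p_je^{g_j}$ with entire functions $p_j$ of order at most $\lambda$, and
put
$$h_{ij}=g_j'-g_i'.$$
It follows from \eqref{gron} and the Borel--Carath\'eodory inequality that
\begin{equation}\label{hgrowth}
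\log^+M(r,g_j')\leq\log^+M_A(4r)+O(\log r).
\end{equation}
At least one $h_{ij}$ is transcendental. Otherwise all quotients $w_1/w_j$ have
finite order, and so has $w_1^n=E\prod_j(w_1/w_j)$. Then all solutions have finite
order, which implies that the coefficients are polynomials
\cite[Chapter~4]{Laine}.

We consider the entire functions
$$\Phi_X=\Big(E_X\prod_{ij\in\Sep(X)}h_{ij}\Big)^2.$$
It is essential that the next lemma has no exceptional set.

\begin{lemma}\label{point}
There are positive integers $k$ and $K$ and a number $r_0>1$ with the following
property. If $|z|\geq r_0$ and $|h_{ij}(z)|\geq|z|^K$ for all $ij\in\Sep(X)$, then
\begin{equation}\label{Phi}
|\Phi_X(z)-1|\leq\tfrac12
\end{equation}
and
\begin{equation}\label{stable}
|h_{ij}(\zeta)|\geq|h_{ij}(z)|/e\quad\text{for }|\zeta-z|\leq|z|^{-k},\ ij\in\Sep(X).
\end{equation}
\end{lemma}

\begin{proof}
For $Z\subset I$ the function $V_Z=W_Z\exp(-\sum_{j\in Z}g_j)$ is a polynomial in
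the $p_j$, the $g_j'$ and their derivatives. So it is an entire function of finite
order, and
\begin{equation}\label{qV}
q^Z_{ij}=h_{ij}+\frac{V_{Zj}'}{V_{Zj}}-\frac{V_{Zi}'}{V_{Zi}}.
\end{equation}
Let $\sigma$ be an integer greater than the orders of all $V_Z$ and $h_{ij}$. Put
$k=n^2\sigma$ and $K=k+2\sigma+2$, and let $r=|z|$ be large. We look for a suitable
circle $|\zeta-z|=t$ with $r^{-k}\leq t\leq\frac12$.

For $ij\in\Sep(X)$ the function $v(\zeta)=\log^+(e|h_{ij}(\zeta)|/|h_{ij}(z)|)$
satisfies $v(z)=1$, and $v\leq r^\sigma$ in $\overline D(z,1)$. By \eqref{tsuji},
applied with center $z$ and radii $0$ and~$1$, the set of $t<\frac12$ for which $v$
has a zero on the circle $|\zeta-z|=t$ has logarithmic measure at most
$2\sigma\log r+O(1)$. There are at most $n^2/4$ pairs, so together they exclude a
set of logarithmic measure at most $\frac12k\log r+O(1)$.

The functions $V_Z$ have altogether at most $r^\sigma$ zeros in $D(0,4r)$. The radii
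$t\geq r^{-k}$ for which the circle passes within distance $r^{-k-\sigma-1}$ of one
of them form a set of logarithmic measure at most $2/r$.

The interval $[r^{-k},\frac12]$ has logarithmic measure $k\log r-\log2$. So there is
a radius which is not excluded. On the corresponding circle $\gamma$ we have
\begin{equation}\label{ongamma}
|h_{ij}|>|h_{ij}(z)|/e\geq r^K/e,\quad ij\in\Sep(X),
\end{equation}
and, by the Poisson--Jensen formula, $V_Z'/V_Z=O(r^{k+2\sigma+1})$ for all $Z$. Thus
\eqref{qV} gives $q^Z_{ij}=h_{ij}(1+O(1/r))$ on $\gamma$ for $ij\in\Sep(X)$. By the
first formula in \eqref{prod}, $\Phi_X=1+O(1/r)$ on $\gamma$. The maximum principle
extends this to the interior of $\gamma$, which proves \eqref{Phi}. It also shows
that the $h_{ij}$ with $ij\in\Sep(X)$ have no zeros inside $\gamma$. So
\eqref{stable} follows from \eqref{ongamma} and the minimum principle.
\end{proof}

\subsection{A lemma of Schwarz type}
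For holomorphic functions $b_1,\dots,b_n$ we write
$$b_{ij}=b_j-b_i,\quad\beta=\max_{ij}|b_{ij}|,\quad
\|b\|=\Big(\sum_{i<j}|b_{ij}|^2\Big)^{1/2}.$$

\begin{lemma}\label{schwarz}
There is a constant $c\geq1$, depending only on $n$, with the following property.
Let $b_1,\dots,b_n$ be holomorphic in the unit disc, with $\beta>c$. Suppose that for
every $X$ and every circle $\gamma$ in the unit disc on which $|b_{ij}|\geq1$ for all
$ij\in\Sep(X)$, none of these $b_{ij}$ has a zero inside $\gamma$. Then
$\Delta\log\|b\|(0)\leq c$.
\end{lemma}

\begin{proof}
Up to a constant factor, $\Delta\log\|b\|$ is the square of the Fubini--Study norm of
the derivative of the curve with homogeneous coordinates $(b_{ij})_{i<j}$. If the
lemma is false, there is a sequence of such curves with $\inf\beta\to\infty$ whose
derivatives at $0$ tend to infinity. By the rescaling lemma \cite{Bro,Zal} we may
assume, after affine changes of the variable, that the curves converge locally
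uniformly in $\C$ to a non-constant curve $\xi$. Its homogeneous coordinates
$\xi_{ij}=-\xi_{ji}$ are entire functions without common zeros, and
$\xi_{ij}+\xi_{jl}=\xi_{il}$.

We show that each $\xi_{ij}$ is zero-free or identically zero. Suppose that
$\xi_{ij}(\zeta_0)=0$ and $\xi_{ij}\not\equiv0$. Put $X=\{l\colon\xi_{il}\equiv0\}$,
where $\xi_{ii}=0$. Then $ij\in\Sep(X)$, and no $\xi_{lm}$ with $lm\in\Sep(X)$
vanishes identically. So on a small circle around $\zeta_0$ these functions have no
zeros. Since $\beta\to\infty$, the corresponding $b_{lm}$ tend to infinity uniformly
on this circle. By hypothesis, $b_{ij}$ eventually has no zeros inside it. This
contradicts Hurwitz's theorem.

If neither $\xi_{ij}$ nor $\xi_{il}$ vanishes identically, then their quotient is an
entire function which omits $0$, and which omits $1$ or is identically~$1$. By
Picard's theorem it is constant. The pairs with $\xi_{ij}\not\equiv0$ form a
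connected graph, so $\xi$ is constant, a contradiction.
\end{proof}

\subsection{Proof of part (ii)}
Let $k$, $K$ and $r_0$ be as in Lemma~\ref{point} and $c$ as in
Lemma~\ref{schwarz}. We put $b_j(z)=g_j'(z)/z^K$, so that $b_{ij}=h_{ij}/z^K$, and
$$\Omega=\{z\colon|z|>r_0,\ \beta(z)>c\}.$$
Let $\eta$ be the density of the hyperbolic metric in the components of $\Omega$,
normalized so that the unit disc has density $1/(1-|z|^2)$. Then
$\Delta\log\eta=4\eta^2$.

Let $z\in\Omega$, and let $\varphi$ be a universal covering map from the unit disc
onto a component of $\Omega$, with $\varphi(0)=z$. The functions $b_j\circ\varphi$
satisfy the hypotheses of Lemma~\ref{schwarz}. Indeed, if
$|b_{ij}\circ\varphi|\geq1$ on a circle for all $ij\in\Sep(X)$, then
$|\Phi_X\circ\varphi-1|\leq\frac12$ on this circle by \eqref{Phi}. The same holds
inside the circle, so no factor of $\Phi_X\circ\varphi$ vanishes there. Since
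$\eta(z)=1/|\varphi'(0)|$, we conclude that $\Delta\log\|b\|\leq c\eta^2$. Hence
\begin{equation}\label{super}
\log\|b\|-c\log\eta\quad\text{is superharmonic in }\Omega.
\end{equation}

Put $r_1=r_0+1$ and choose $c_1>2^Kenc$ with $c_1>\max_{|z|=r_1}\beta(z)$. Since some
$h_{ij}$ is transcendental, the set $\{z\colon|z|>r_1,\ \beta(z)>c_1\}$ is not empty.
Let $G$ be one of its components. Then $\beta=c_1$ on $\partial G$.

For each $z\in G$ there is a set $X$ such that
\begin{equation}\label{gap}
|b_{ij}(z)|\geq\beta(z)/n>1\quad\text{for all }ij\in\Sep(X),
\end{equation}
because the graph formed by the pairs with $|b_{ij}(z)|<\beta(z)/n$ cannot be
connected. By \eqref{stable}, for $|\zeta-z|\leq|z|^{-k}$ we have
$\beta(\zeta)\geq\beta(z)/(2^Ken)>c$. So $D(z,|z|^{-k})\subset\Omega$, and
$\eta(z)\leq|z|^k$. Together with \eqref{super} this shows that
$$\log\|b\|+c\left(k\log|z|-\log\eta\right)$$
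is a superharmonic majorant of $\log\beta$ in $G$. Therefore the subharmonic
functions
$$v_0=\log(\beta/c_1),\quad v_{ij}=\log^+|b_{ij}|$$
have least harmonic majorants $H_0$ and $H_{ij}$ in $G$, and $H_0\geq v_0>0$.

For each $X$ let $m_X$ be the minimum of $H_0$ and the $H_{ij}$ with
$ij\in\Sep(X)$. This is a non-negative superharmonic function in $G$. By
\eqref{gap}, and since $c_1>n$, at each point of $G$ we have $m_X\geq v_0$ for
some~$X$. Hence
$$H_0\leq(H_0-v_0)+\sum_Xm_X.$$
As $H_0-v_0$ is a potential and $H_0>0$, the $m_X$ cannot all be potentials. We fix
$X$ such that $m_X$ has a positive harmonic minorant. By Lemma~\ref{minorant} there
is a continuous subharmonic function $v$ in $G$, positive at some point, such that
$$v\leq v_0\quad\text{and}\quad v\leq v_{ij}\ \text{ for all }ij\in\Sep(X).$$
Put $v_1=v^+$ in $G$ and $v_1=0$ outside $G$. Since $v_0=0$ on $\partial G$, the
function $v_1$ is continuous, subharmonic and non-constant in $\C$. By
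\eqref{hgrowth},
\begin{equation}\label{v1}
B(r,v_1)\leq\log^+M_A(4r)+O(\log r).
\end{equation}

Wherever $v_1(z)>0$ we have $|h_{ij}(z)|>|z|^K$ for all $ij\in\Sep(X)$, and so
\eqref{Phi} gives
$$|E_X(z)|^2\leq\tfrac32|z|^{-2K}<1.$$
The set $\{v_1>0\}$ is unbounded and $E_X\not\equiv0$, so $E_X$ is not constant.
Thus Lemma~\ref{dca} applies to $v_1$ and $v_2=\log^+|E_X|$. We have
$\log B(r,v_2)\leq(\lambda+o(1))\log r$ as $r\to\infty$. By \eqref{v1}, we have
$\log B(r,v_1)\leq(\mu+o(1))\log r$ along some sequence of radii tending to infinity.
It follows that $\mu$ and $\lambda$ are positive and $1/\mu+1/\lambda\leq2$. In
particular $\mu>\frac12$. This completes the proof of Theorem~\ref{thm1}.

\section{Remarks}
\begin{remark}\label{rem1}
Theorem~\ref{thm1} is sharp for every $n$. Let $f_1$ and $f_2$ be linearly
independent solutions of $f''+Af=0$. Then the functions $f_1^{n-j}f_2^{j-1}$,
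$1\leq j\leq n$, form a fundamental system of an equation \eqref{DE}, the symmetric
power of the given one. Its coefficients are polynomials in $A$ and its derivatives,
and $A_{n-2}=\binom{n+1}{3}A$. So $\rho=\rho(A)$ and $\lambda=\lambda(f_1f_2)$.

In this way \cite[Theorem 1.1]{BE2} gives examples with $1/\rho+1/\lambda=2$ for
every $\rho\in(\frac12,1)$. The theorem of \cite{BE1} gives examples with
$\lambda=\rho$ for a dense set of $\rho>1$. The zero-free examples of Bank and Laine
\cite{BL0} give $\lambda=0$ whenever $\rho$ is a positive integer or $\infty$.
\end{remark}

\begin{remark}\label{rem2}
Theorem~\ref{thm1} requires a whole fundamental system. For an entire function $g$
the equation
$$\Big(\frac d{dz}+(n-1)g'\Big)\Big(\frac d{dz}-g'\Big)^{n-1}w=0$$
has the form \eqref{DE}, with $A_{n-2}=-\binom n2\left((g')^2+g''\right)$. It has the
solutions $z^je^{g(z)}$, $0\leq j\leq n-2$. So $n-1$ linearly independent solutions
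with finitely many zeros occur for transcendental coefficients of any order.
\end{remark}

\begin{remark}\label{rem3}
The following example shows why $E$ alone is not sufficient in the proofs. The
functions
$$f_1=e^z+2+2e^{-z},\quad f_2=\exp(z+2e^{-z}),\quad f_3=\exp(e^z-z)$$
have the Wronskian $-4f_2f_3$. Hence the functions $w_j=f_j(f_2f_3)^{-1/3}$ form a
fundamental system of an equation \eqref{DE} with $n=3$. A computation gives
$$E=e^z+2+2e^{-z},\quad A_1=-\tfrac13\left(e^{2z}+11+4e^{-2z}\right).$$
Both $E$ and $A_1$ tend to infinity exponentially as $\re z\to\pm\infty$. By
\eqref{BLid}, this cannot happen for $n=2$.
\end{remark}

\begin{remark}\label{rem4}
Theorem~\ref{thm2} contains a theorem of Picard type: if the product and the
Wronskian of entire functions $w_1,\dots,w_n$ are non-zero constants, then
$w_j(z)=a_je^{c_jz}$ with constants $a_j$ and $c_j$. Indeed, the $y_j$ are entire
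with $T(r,y_j)=O(\log r)$, so they are polynomials. They are distinct, by linear
independence, and $q^Z_{ij}=y_j-y_i+O(1/z)$ as $z\to\infty$. Now \eqref{prod} shows
that all $y_j-y_i$ are constant, and $\sum y_j=0$ gives the assertion.
\end{remark}

\medskip\noindent
\emph{Note on Step 4 of the Proposition.} Continuity of $e_P+s_P$ on all of $G$ is
neither proved nor needed there. The proof of Lemma~\ref{minorant} applies verbatim
to arbitrary subharmonic functions and yields a subharmonic minorant which is
positive at some point. Only this is used in Step~4.
\end{document}
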